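\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\detg}{\operatorname{det}_g}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}

\title[Gaussian curvature at degenerate singular points]{Boundedness and
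growth of Gaussian curvature at degenerate singular points of wave fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martins, Saji, Umehara and Yamada showed that the limiting normal curvature
governs the Gaussian curvature $K$ at non-degenerate singular points of
fronts in Riemannian $3$-manifolds. We remove the non-degeneracy assumption.
At a singular point of any finite order, the rational boundedness of $K$ is
decided by the normal and geodesic curvatures of a single curve. At a
singular point of analytic type, we give a necessary and sufficient condition
for the boundedness of $K$ in terms of the limiting normal curvature on the
real and complex branches of the singular set. The complex branches also
give exact growth rates of $K$. The criterion for rational boundedness
extends to hypersurfaces.
\end{abstract}
\maketitle

\section*{Introduction}

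In \cite{MSUY}, the Gaussian curvature $K$ of a front $f:\U\to(M^3,g)$ was
studied near a non-degenerate singular point $p$. Theorems A and B and
Corollary C of that paper show that the vanishing of the limiting normal
curvature $\kappa_\nu(p)$ is equivalent to the vanishing of the smooth form
$K\,d\hat A$ at $p$, to the rational boundedness of $K$ at $p$, and (in
$\R^3$) to the Gauss map being singular at $p$. Moreover, $K$ is bounded
exactly when $\kappa_\nu$ vanishes along the singular curve
\cite{SUY,MSUY}. However, both of these boundedness criteria are false at
degenerate singular points, even for cuspidal lips
(Example~\ref{ex:lips}). In this paper, we find the criteria that replace
them.

Several results on degenerate points are known in $\R^3$. Write
$d\hat A=\lambda\,du\wedge dv$ for the signed area element.
Medina-Tejeda \cite{M1} showed that $K$ diverges at points of rank zero, and
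that near a point of rank one it is bounded if and only if the coefficients
of the second fundamental form are at most $C|\lambda|$. This leaves the
question of when such an inequality holds. Martins, Saji, dos Santos and
Teramoto \cite{MSST} evaluated the order of $K$ on suspensions of singular
plane curves. Recently, Hattori, Honda and Iino \cite{HHI} proved that a
$(3,4)$-cuspidal edge has bounded $K$ if and only if the image of its
singular set lies in a straight line. In \cite{MSST,HHI}, the singular set is
a regular curve transversal to the null direction. We make no such assumption.

The \emph{order} $m$ of a singular point $p$ is the vanishing order of
$\lambda$ at $p$, so that $m=1$ means non-degenerate. A curve $\gamma$ through
$p$ is \emph{transversal} if $f\circ\gamma$ is regular. It then has a normal
curvature $\kappa_n(s)$ and a geodesic curvature $\kappa_g(s)$, where $s$ is
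the arclength from $p$, and $\kappa_n(0)=\kappa_\nu(p)$. We write $O_m$ for a
smooth function vanishing to order at least $m$ at $p$. Our first result
gives the whole $(m-1)$-jet of $K\,d\hat A$.

\begin{introtheorem}\label{thm:A}
Let $f:\U\to(M^3,g)$ be a front whose regular points are dense, and $p$ a
singular point of order $m\le\infty$. The form $K\,d\hat A$ extends smoothly
to $\U$. If $p$ has rank zero, it does not vanish at $p$. If $p$ has rank
one, then for each transversal curve $\gamma$ there are coordinates
$(s,\theta)$ centered at $p$ such that $\gamma(s)=(s,0)$ and
\begin{equation}\label{eq:A}\tag{$*$}
 K\,d\hat A=\bigl(\kappa_n(s)\cos\theta-\kappa_g(s)\sin\theta+O_m\bigr)\,
 ds\wedge d\theta .
\end{equation}
In particular, $K\,d\hat A$ vanishes at $p$ if and only if $p$ has rank one
and $\kappa_\nu(p)=0$. In $\R^3$, this happens exactly when the Gauss map is
singular at $p$. If $K\,d\hat A$ does not vanish at $p$, then $|K|\to\infty$
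at $p$, and near $p$ the sign of $K$ changes exactly where that of $\lambda$
does.
\end{introtheorem}

The new part is \eqref{eq:A}; for the other assertions in $\R^3$, compare
\cite{M1}. The case $m=1$ contains \cite[Theorem A]{MSUY}. In
Section~\ref{sec:rational}, we deduce the following theorem, which for $m=1$
gives \cite[Theorem B and Corollary C]{MSUY}.

\begin{introtheorem}\label{thm:B}
Let $p$ be a singular point of finite order $m$ of a front
$f:\U\to(M^3,g)$. The following are equivalent.
\begin{enumerate}
\item $K$ is rationally bounded at $p$.
\item $p$ has rank one, and $\kappa_n(s)=O(s^m)$ and
      $\kappa_g(s)=O(s^{m-1})$ for one {\rm(}equivalently, for every{\rm)}
      transversal curve through $p$.
\item $K\,d\hat A$ {\rm(}in $\R^3$, the Jacobian of the Gauss map{\rm)}
      vanishes to order at least $m$ at $p$.
\item $K$ is bounded on three sequences of regular points which converge to
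      $p$ tangentially to three distinct lines of $T_p\U$.
\end{enumerate}
\end{introtheorem}

Boundedness on a full neighborhood is more delicate, because it depends on
complex singular points of $f$. We say that $p$ is of \emph{analytic type}
if, in some smooth coordinate system, $\lambda$ is a non-zero real analytic
germ times a nowhere vanishing smooth function. This covers all real analytic
fronts with dense regular set, all smooth fronts for which $\lambda$ has
finite Milnor number, and the fronts of \cite{MSUY,MSST,HHI} described above.
On each side of a suitable $y$-axis, $\lambda$ is then a non-vanishing
multiple of $\prod_{j=1}^m(y-y_j(x))$. The $y_j$ are Puiseux series with
complex coefficients, called the \emph{branches} of the singular set. The
multiple real branches are the curves of degenerate singular points.

The function $\kappa_\nu$ has a natural smooth extension which is well
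defined modulo $\lambda$. Hence it has a vanishing order $n_j$ in $x$ along
each branch, real or not (Section~\ref{sec:branches}). We set
\[
 N_j:=\sum_{i=1}^m\min\{\ord(y_j-y_i),\,\ord\Im y_j\},\qquad
 \beta(p):=\max\bigl(\{0\}\cup\{N_j-n_j\}\bigr),
\]
where $y_j$ runs over the non-real branches on both sides. Our main result is
the following.

\begin{introtheorem}\label{thm:C}
Let $p$ be a singular point of analytic type of a front $f:\U\to(M^3,g)$.
Then $K$ is bounded near $p$ if and only if the following conditions hold.
\begin{enumerate}
\item $p$ has rank one, and the null line $\ker df_p$ is not a multiple
      tangent of the curve $\lambda=0$.
\item $\kappa_\nu$ vanishes along every real branch, and $f$ maps every
      multiple real branch into a geodesic of $M^3$.
\item $n_j\ge N_j$ for every non-real branch, that is, $\beta(p)=0$.
\end{enumerate}
Moreover, if {\rm(1)} and {\rm(2)} hold, then for each small $r_0>0$,
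\begin{equation}\label{eq:C}\tag{$**$}
 \sup\bigl\{1+|K(q)|\,;\ q\text{ regular},\ r\le|q|\le r_0\bigr\}
 \asymp r^{-\beta(p)}\qquad(r\to0),
\end{equation}
where $|q|$ is the norm in a coordinate system centered at $p$.
\end{introtheorem}

Here $a\lesssim b$ means $a\le Cb$ for a constant $C$, and $a\asymp b$ means
$a\lesssim b\lesssim a$. For $m=1$, Theorem~\ref{thm:C} is the criterion of
\cite{SUY,MSUY}. Another special case is:

\begin{introcorollary}\label{cor:D}
Suppose that near a singular point $p$ of a front $f:\U\to(M^3,g)$, the
function $\lambda$ is a non-vanishing multiple of $\varphi^m$, where $m\ge2$
and $d\varphi_p\neq0$. The following are equivalent near $p$.
\begin{enumerate}
\item $K$ is bounded.
\item $K$ extends smoothly.
\item $f$ immerses the singular curve into a geodesic.
\end{enumerate}
\end{introcorollary}

The result \cite[Corollary C]{HHI} quoted above is the case where $m=2$,
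$M^3=\R^3$ and the singular curve is assumed to be transversal.

The boundedness of a general quotient cannot be read off from the orders of
the numerator on the branches of the denominator (Remark~\ref{rem:general}).
It can for $K$ because the numerator satisfies a second order differential
equation in the null direction, which we combine with a rescaling argument.
Examples \ref{ex:three} and \ref{ex:sharp} show that finite order and
analytic type cannot be dropped from Theorems \ref{thm:B} and \ref{thm:C}.
In Section~\ref{sec:hyper}, we extend the criterion of Theorem~\ref{thm:B} to
fronts of any dimension (Theorem~\ref{thm:hyper}).

\section{Curvatures of transversal curves}\label{sec:prelim}

Let $\U$ be a domain in $\R^2$, and $(M^3,g)$ an oriented Riemannian
$3$-manifold with Levi-Civita connection $\nabla$ and volume form $\detg$.
A smooth map $f:\U\to M^3$ with a smooth unit normal field $\nu$ is a
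\emph{front} if $\nu:\U\to TM^3$ is an immersion, that is, if
$(df,\nabla\nu)$ is injective at each point. The singular set of $f$ is the
zero set of
\[
 \lambda:=\detg(f_u,f_v,\nu),
\]
and $d\hat A:=\lambda\,du\wedge dv$. We assume that regular points are dense,
which is automatic near a point of finite order. The \emph{rank} of $p$ is
the rank of $df_p$. The \emph{initial form} of a function germ is the lowest
non-zero homogeneous part of its Taylor series.

\begin{fact}[cf.\ \cite{SUY,MSUY,M1}]\label{fact:mu}
The function $\mu:=K\lambda$ extends smoothly to $\U$, and does not vanish at
points of rank zero. In $\R^3$, it is the Jacobian of the Gauss map.
\end{fact}

\begin{proof}
By the Gauss equation,
$\mu=\detg(\nabla_u\nu,\nabla_v\nu,\nu)+c\lambda$, where $c$ is the sectional
curvature of $g$ on $\nu^\perp$. If $df_p=0$, then $\nabla_u\nu$ and
$\nabla_v\nu$ form a basis of $\nu^\perp$ at $p$.
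\end{proof}

\begin{defi}
Let $p$ be a singular point of rank one. A curve $\gamma(s)$ with
$\gamma(0)=p$ is \emph{transversal} if $\gamma'(0)\notin\ker df_p$. We
parametrize $\hat\gamma:=f\circ\gamma$ by arclength, choose $\zeta$ so that
$(\hat\gamma',\zeta,\nu)$ is a positive orthonormal frame, and set
\[
 \kappa_n:=\inner{\nabla_{\hat\gamma'}\hat\gamma'}{\nu},\qquad
 \kappa_g:=\inner{\nabla_{\hat\gamma'}\hat\gamma'}{\zeta}.
\]
For a vector field $Z$ on $\U$ with $df_p(Z)\ne0$, we define near $p$
\begin{equation}\label{eq:knu}
 \kappa_\nu:=\II(Z,Z)/|df(Z)|^2,
\end{equation}
where $\II=-\inner{df}{\nabla\nu}$ is the second fundamental form. At
singular points, this is the \emph{limiting normal curvature} of \cite{MSUY}.
\end{defi}

Fix a transversal curve $\gamma$, and use on $M^3$ the Fermi coordinates
\[
 (x_1,x_2,x_3)\longmapsto\exp_{\hat\gamma(x_1)}(x_2\zeta+x_3\nu).
\]
Along the $x_1$-axis, the coordinate frame is $(\hat\gamma',\zeta,\nu)$.
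The next lemma is the classical description of a Legendrian immersion by a
generating function \cite{AGV}, adapted to $\gamma$. In $\R^3$, generating
functions were used in \cite{M2} to describe fronts with smooth $K$.

\begin{lem}\label{lem:gen}
There are coordinates $(u,v)$ centered at $p$ with $\gamma(s)=(s,0)$, and a
smooth function $h$ with $h(u,0)=h_v(u,0)=0$, such that
\begin{equation}\label{eq:gen}
 f=(u,\,-h_v,\,h-vh_v),\qquad
 \xi:=dx_3-h_u\,dx_1-v\,dx_2=|\xi|\inner{\nu}{\cdot\,}.
\end{equation}
\end{lem}

\begin{proof}
The covector $\inner{\nu}{\cdot\,}$ is a positive multiple of
$dx_3-\omega_1dx_1-\omega_2dx_2$, where the functions $\omega_1,\omega_2$
vanish on $\gamma$. Regard the $x_i$ as functions on $\U$. Then
$dx_3=\omega_1dx_1+\omega_2dx_2$, and so
\[
 d\omega_1\wedge dx_1+d\omega_2\wedge dx_2=0.
\]
Evaluating this on $\gamma'(0)$ and a non-zero vector $\eta\in\ker df_p$, we
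get $d\omega_1(\eta)=0$. Since $f$ is a front, $d\omega_2(\eta)\ne0$. Thus
$(u,v):=(x_1,\omega_2)$ is a coordinate system. The function $h:=x_3-vx_2$
satisfies $dh=\omega_1du-x_2dv$, which gives \eqref{eq:gen}. Finally,
$x_2=x_3=0$ on $\gamma$.
\end{proof}

Let $\Gamma$ be the vector valued symmetric bilinear form given by the
Christoffel symbols of $g$ at $f(u,v)$. We set
\[
 \sigma:=h_{vv},\quad \e:=(0,1,v),\quad J:=\detg(f_u,\e,\nu),\quad
 L:=|\xi|\,\II(\partial_u,\partial_u).
\]
Then $f_v=-\sigma\e$, $\xi(\e)=0$ and $J(p)=1$.

\begin{prop}\label{prop:L}
Let $m\le\infty$ be the order of $p$. Then $\lambda=-J\sigma$, and
\begin{equation}\label{eq:mod}
 \mu\equiv\frac{L}{|\xi|^2J},\qquad
 \kappa_\nu\equiv\frac{L}{|\xi|\,|f_u|^2}
\end{equation}
modulo smooth multiples of $\sigma$. Moreover,
\begin{align}
 L&=\kappa_n(u)-v\,\kappa_g(u)+O_m,\label{eq:jet}\\
 L_{vv}&=\sigma_{uu}+\alpha_1\sigma_{uv}+\alpha_2\sigma_u
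        +\alpha_3\sigma_v+\alpha_4\sigma\label{eq:pde}
\end{align}
for some smooth functions $\alpha_1,\dots,\alpha_4$.
\end{prop}

\begin{proof}
The formula for $\lambda$ follows from $f_v=-\sigma\e$. Differentiating
\eqref{eq:gen}, we get
\begin{equation}\label{eq:II}
\begin{gathered}
 L=h_{uu}+\xi\bigl(\Gamma(f_u,f_u)\bigr),\qquad
 |\xi|\,\II(\partial_u,\partial_v)=-\sigma\,\xi(\nabla_u\e),\\
 |\xi|\,\II(\partial_v,\partial_v)
   =-\sigma+\sigma^2\xi\bigl(\Gamma(\e,\e)\bigr).
\end{gathered}
\end{equation}
Hence $|\xi|^2\det\II\equiv-\sigma L$ modulo $\sigma^2$. Since
$\mu=\det\II/\lambda+c\lambda$, the first congruence follows. If
$Z=a\partial_u+b\partial_v$ with $a(p)\neq0$, then
$|\xi|\,\II(Z,Z)\equiv a^2L$ and $|df(Z)|^2\equiv a^2|f_u|^2$ modulo
$\sigma$. This gives the second.

Since $h_{vv}=O_m$ and $h(u,0)=h_v(u,0)=0$, we have $h=O_{m+2}$. Therefore
$h_{uu}=O_m$ and
\begin{equation}\label{eq:approx}
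 f=(u,0,0)+O_m,\qquad f_u=(1,0,0)+O_m,\qquad \xi=dx_3-v\,dx_2+O_m .
\end{equation}
Up to $O_m$, the vector $\Gamma(f_u,f_u)$ thus has the same components as
$\nabla_{\hat\gamma'}\hat\gamma'$, namely $(0,\kappa_g(u),\kappa_n(u))$. This
proves \eqref{eq:jet}.

Finally, put $V:=\Gamma(f_u,f_u)$, and differentiate componentwise. Since
$f_v=-\sigma\e$ and $f_{uv}=-\sigma_u\e$, we have
$V_v=\sigma V_0+\sigma_uV_1$ with $V_0,V_1$ smooth. Also
$\xi_{vv}=-\sigma_u\,dx_1$. Substituting these in
\[
 L_{vv}=\sigma_{uu}+\xi_{vv}(V)+2\xi_v(V_v)+\xi(V_{vv}),
\]
we obtain \eqref{eq:pde}.
\end{proof}

By \eqref{eq:mod}, the function \eqref{eq:knu} is independent of $Z$ modulo
$\lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:approx}, both $|\xi|$ and $J$ equal $\sqrt{1+v^2}+O_m$. So
\eqref{eq:mod} and \eqref{eq:jet} give
\[
 K\,d\hat A=\left(\frac{\kappa_n(u)-v\,\kappa_g(u)}{(1+v^2)^{3/2}}
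 +O_m\right)du\wedge dv .
\]
Setting $u=s$ and $v=\tan\theta$, we get \eqref{eq:A}. The other assertions
follow from Fact~\ref{fact:mu} and $K=\mu/\lambda$.
\end{proof}

\begin{rem}
Every smooth function $h(u,v)$ defines a front $f_h:=(u,-h_v,h-vh_v)$ in the
Cartesian coordinates of $\R^3$. The computation \eqref{eq:II} applies with
$\Gamma=0$ and $J=|\xi|$. It shows that $\lambda$ and $\kappa_\nu$ (for
$Z=\partial_u$) are non-vanishing multiples of $h_{vv}$ and $h_{uu}$, and that
\begin{equation}\label{eq:euclid}
 K=-\frac{h_{uu}}{(1+h_u^2+v^2)^2\,h_{vv}} .
\end{equation}
All our examples have this form.
\end{rem}

\section{Rational boundedness}\label{sec:rational}

Let $(r,t)$ be polar coordinates centered at $p$, with $r\in\R$. The blow up
of $\U$ at $p$ is obtained by identifying $(r,t)$ with $(-r,t+\pi)$.

\begin{defi}[\cite{MSUY}]
The function $K$ is \emph{rationally bounded} at $p$ if there is a smooth
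function $\Lambda$ on the blow up of a neighborhood of $p$ with the following
properties: the zeros of $\Lambda$ in $\{r\neq0\}$ are the singular points,
$\Lambda$ has finitely many zeros on $\{r=0\}$, and $\Lambda K$ extends
smoothly.
\end{defi}

The next lemma expresses this by orders, as is done in \cite{MSST}.

\begin{lem}\label{lem:rat}
If $p$ has finite order $m$, then $K$ is rationally bounded at $p$ if and only
if $\mu=O_m$. This is also equivalent to $K$ being bounded near $p$ along
almost every ray from $p$.
\end{lem}

\begin{proof}
If $\mu=O_m$, take $\Lambda=\lambda^2/r^{2m}$, so that
$\Lambda K=\lambda\mu/r^{2m}$. If $K$ is rationally bounded, it is bounded
along all but finitely many rays. If $K$ is bounded along almost every ray,
then $\mu=O(r^m)$ along these rays, so the homogeneous parts of $\mu$ of
degree less than $m$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
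If $p$ has rank zero, then $\mu(p)\ne0$ and all four conditions fail. Suppose
that $p$ has rank one. Lemma~\ref{lem:rat} shows that (1) and (3) are
equivalent and imply (4). For any transversal curve, \eqref{eq:mod} and
\eqref{eq:jet} show that (3) holds if and only if
$\kappa_n(u)-v\kappa_g(u)=O_m$. This is (2).

Suppose that (3) fails, so that $\mu$ has order $l<m$. By the same formulas,
the initial form of $\mu$ is a constant if $l=0$, and has the form
$u^{l-1}(au+bv)$ otherwise. It therefore vanishes on at most two lines. On a
sequence of regular points converging to $p$ tangentially to any other line,
$|\mu|\gtrsim|r|^l$ and $|\lambda|\lesssim|r|^m$. Hence $|K|\to\infty$ on this
sequence, and (4) fails.
\end{proof}

\begin{exa}\label{ex:three}
Let $h=u^3v+u^mv^2+v^{m+2}$ with $m\ge3$. The origin has order $m$, and
$K$ is not rationally bounded there, since $h_{uu}$ has order $2$. Both
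punctured axes consist of regular points with $K=0$. So two lines do not
suffice in (4).

Next let $h=a(u)+F(v)$, where $a$ and $F$ are flat at $0$ and
$F''=e^{-1/v^2}$. If $a=0$, then $K=0$. If $a''=e^{-1/|u|}$, then $K$ diverges
along every ray off the axes. These two fronts have the same Taylor series,
so no condition on jets characterizes rational boundedness when $m=\infty$.
\end{exa}

\section{Limiting normal curvature on complex branches}\label{sec:branches}

We first comment on analytic type. In any charts, the $2\times2$ minors of
$df$ are $\lambda$ times the components of a nowhere vanishing covector. Hence
$p$ is of analytic type whenever the germ of $f$ is right-left equivalent to a
real analytic germ. The same is true if $\lambda$ has finite Milnor number,
because $\lambda$ is then a polynomial in suitable coordinates \cite{T}.

Let $p$ be of analytic type and of order $m$. By a linear change of
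coordinates and the Weierstrass preparation theorem, there are smooth
coordinates $(x,y)$ centered at $p$ in which $\lambda$ is a non-vanishing
multiple of a real analytic Weierstrass polynomial $P$, whose degree in $y$
and whose order are both $m$. By Puiseux's theorem,
\begin{equation}\label{eq:P}
 P(x,y)=\prod_{j=1}^m\bigl(y-y_j(x)\bigr)\qquad(0\le x\le\varepsilon<1),
\end{equation}
where each $y_j$ is a convergent Puiseux series of order at least $1$. Thus
$y_j$ is of class $C^1$ on $[0,\varepsilon]$. With $s_j:=y_j'(0)$, the initial
form of $P$ is $\prod_j(y-s_jx)$. The side $x\le0$ is treated by replacing $x$
with $-x$.

\begin{defi}
A branch $y_j$ is \emph{real} if all its coefficients are real, and
\emph{multiple} if it occurs more than once in \eqref{eq:P}. A line $y=sx$ is a
\emph{multiple tangent} if $s=s_j$ for at least two indices $j$. We denote by
$n_j\le\infty$ the order of the formal series obtained by substituting
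$y=y_j(x)$ in the Taylor series of $\kappa_\nu$.
\end{defi}

By \eqref{eq:mod}, $n_j$ does not depend on $Z$, and can be computed from $L$
instead of $\kappa_\nu$. Non-real branches occur in conjugate pairs. For such
a branch, the number $N_j$ of the introduction is finite, and
\begin{equation}\label{eq:rho}
 \rho_j(x):=\prod_{i=1}^m\bigl(|\Im y_j(x)|+|y_j(x)-y_i(x)|\bigr)
 \asymp x^{N_j}\qquad(x\to0).
\end{equation}

We begin with the roles of conditions (1) and (2) of Theorem~\ref{thm:C}.

\begin{lem}\label{lem:tangent}
If $K$ is bounded near a singular point $p$ of finite order $m$, then $p$ has
rank one and the null line is not a multiple tangent.
\end{lem}

\begin{proof}
The rank is one by Fact~\ref{fact:mu}. In the coordinates of
Lemma~\ref{lem:gen}, the null line is $u=0$, and $|L|\lesssim|\sigma|$ by
\eqref{eq:mod}. So $L=O_m$, and the homogeneous parts of degree $m$ satisfy
$|L_m|\lesssim|\sigma_m|$. Suppose that $\sigma_m=u^kQ$, where $k\ge2$ and
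$u$ does not divide $Q$. Then $u^k$ divides $L_m$, and hence $(L_m)_{vv}$.
But the part of degree $m-2$ of \eqref{eq:pde} reads
\[
 (L_m)_{vv}=(\sigma_m)_{uu}+\alpha_1(p)(\sigma_m)_{uv}
 \equiv k(k-1)u^{k-2}Q \pmod{u^{k-1}},
\]
which is a contradiction.
\end{proof}

\begin{lem}\label{lem:punctured}
Let $p$ be of analytic type, and assume {\rm(1)} of Theorem~\ref{thm:C}. Then
{\rm(2)} holds if and only if $K$ is locally bounded on a punctured
neighborhood of $p$.
\end{lem}

\begin{proof}
For small $x>0$, distinct branches take distinct values and non-real branches
take non-real values. So a singular point $q\ne p$ close to $p$ lies on one
real branch $y_j$, of multiplicity $k$ say. Near $q$, the function $\lambda$ is
a non-vanishing multiple of $(y-y_j(x))^k$, and $q$ has rank one and order $k$.
By Taylor's formula, $K=\mu/\lambda$ is locally bounded along the punctured
branch if and only if $\mu$ vanishes to order at least $k$ at each of its
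points.

If $k=1$, this means that $\kappa_\nu=0$ on the branch, by
Theorem~\ref{thm:A}. If $k\ge2$, the tangent line of the branch at $p$ is
multiple, hence not null. The branch is then a transversal curve at each of
its points near $p$. By Theorem~\ref{thm:B}, applied at each such point, the
condition means that $\kappa_n$ and $\kappa_g$ of the branch vanish
identically, that is, that its image is a geodesic.
\end{proof}

The next proposition is the main step. Non-real Puiseux roots have long been
used to estimate real functions; see Kuo \cite{Kuo} and, for quotients,
\cite{DGNP}. The proof of (2) follows the pattern of Simon's proof of Schauder
estimates by scaling \cite{Simon}.

\begin{prop}\label{prop:key}
Let $P$ be as in \eqref{eq:P}, and $L$ a smooth function defined near
$[0,\varepsilon]\times[-\varepsilon,\varepsilon]$. Let $n_j$ be the order of
the Taylor series of $L$ along $y_j$.
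\begin{enumerate}
\item If $y_j$ is non-real and $n_j<N_j$, then for each small $x>0$ there is
a real $y$ with $|y|\lesssim x$, $P(x,y)\neq0$ and
$|L/P|(x,y)\gtrsim x^{n_j-N_j}$.
\item Let $\beta\ge0$, and assume the following.
 \begin{enumerate}
 \item $\eta(\eta L)=DP$ near $0$, where $D$ is a linear differential
   operator of order at most two with smooth coefficients, and $\eta$ is a
   smooth vector field whose value $\eta_0$ at $0$ is non-zero and lies on no
   multiple tangent.
 \item For each $t>0$, $|L|\le C_t|P|$ on
   $R_t:=[t,\varepsilon]\times[-\varepsilon,\varepsilon]$.
 \item $n_j\ge N_j-\beta$ for every non-real branch.
 \end{enumerate}
Then $|L|\lesssim x^{-\beta}|P|$ on
$(0,\varepsilon]\times[-\varepsilon,\varepsilon]$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix an integer $N\ge0$ with $N\ge N_j$ for all non-real branches, and let $T$
be the Taylor polynomial of $L$ at $0$ of degree $N$. The series $T(x,y_j(x))$
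agrees with the formal series of $L$ along $y_j$ in all orders less than
$N+1$.

(1) We have $|T(x,y_j(x))|\asymp x^{n_j}$. This is the modulus at
$t=\sqrt{-1}$ of the polynomial $t\mapsto T(x,\Re y_j+t\Im y_j)$, whose degree
is at most $N$. By the equivalence of norms on such polynomials,
$|T(x,y)|\gtrsim x^{n_j}$ for some $y=\Re y_j+t\Im y_j$ with $t\in[-1,1]$.
Moving $t$ slightly, we may assume that $P(x,y)\ne0$. At this point
$L-T=O(x^{N+1})$ and $|P|\le\rho_j(x)$. So (1) follows from \eqref{eq:rho}.

(2) If $m=1$, the branch is real, $L$ vanishes on it by (b), and the mean value
theorem gives the assertion. Let $m\ge2$, and suppose that the assertion fails.
Then the finite numbers $M_k:=\sup_{R_{1/k}}x^\beta|L/P|$, taken over points
with $P\ne0$, tend to $\infty$. Choose $q_k=(a_k,b_k)\in R_{1/k}$ with
$P(q_k)\ne0$ at which $x^\beta|L/P|\ge M_k/2$. With
$B_k:=a_k^{-\beta}M_k\ge M_k$, we have
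\begin{equation}\label{eq:max}
 |L|\le B_k|P|\ \text{ on }R_{a_k},\qquad
 |L(q_k)|\ge\tfrac12B_k|P(q_k)|.
\end{equation}
By (b), $a_k\to0$. Since $P(0,y)=y^m$, also $b_k\to0$. We pass to subsequences
freely.

\smallskip
\emph{Step 1: rescaling.}
Number the branches so that $d_j:=|b_k-y_j(a_k)|$ satisfy
$0<d_1\le\dots\le d_m$. Put
\[
 \delta:=d_2,\qquad W:=\prod_{j=1}^m\max\{\delta,d_j\}\ge\delta^m .
\]
These numbers depend on $k$, and $\delta\to0$. We may assume that
$(y_j(a_k)-b_k)/\delta$ has a limit $c_j\in\C\cup\{\infty\}$ for each $j$. The
set $I:=\{j\,;\,c_j\neq\infty\}$ contains $1$ and $2$. Define
\[
 P_k(X,Y):=\frac{P(a_k+\delta X,b_k+\delta Y)}{W},\qquad
 L_k(X,Y):=\frac{L(a_k+\delta X,b_k+\delta Y)}{B_kW}.
\]
Since $y_j$ is $C^1$, we have $(y_j(a_k+\delta X)-y_j(a_k))/\delta\to s_jX$
locally uniformly for $X\ge0$. Hence, locally uniformly on $H:=\{X\ge0\}$,
\[
 |P_k|\longrightarrow C_0\prod_{j\in I}|\ell_j|,\qquad
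 \ell_j:=Y-s_jX-c_j,
\]
for a constant $C_0>0$. By \eqref{eq:max}, $|L_k|\le|P_k|$ on each compact
subset of $H$ for large $k$.

Expand $P$ and $L$ at $q_k$ by Taylor's formula. As $W\ge\delta^m$, the
functions $P_k$ and $L_k$ differ from polynomials of degree less than $m$ by
terms whose $C^2$-norms on each compact subset of $\R^2$ are $O(1)$ and
$O(1/B_k)$, respectively. These polynomials are uniformly bounded on a half
disc in $H$, so their coefficients are bounded. Therefore $P_k$ is bounded in
$C^2_{\mathrm{loc}}(\R^2)$, and we may assume that $L_k$ converges in
$C^2_{\mathrm{loc}}(\R^2)$ to a real polynomial $A$ with
\begin{equation}\label{eq:Abound}
 \deg A<m,\qquad |A|\le C_0\prod_{j\in I}|\ell_j|\quad\text{on }H .
\end{equation}

\smallskip
\emph{Step 2: $A\ne0$.}
We have $|L_k(0,0)|\ge|P_k(0,0)|/2=d_1/(2\delta)$. If $c_1\ne0$, then
$A(0,0)\neq0$. If $c_1=0$, then $d_1<d_2$ for large $k$. So $y_1(a_k)$ is
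real, because conjugate roots have the same distance from $b_k$. By
\eqref{eq:max}, $L_k$ then vanishes at a point $(0,t_k)$ with
$|t_k|=d_1/\delta\to0$. The mean value theorem gives $|A_Y(0,0)|\ge1/2$.

\smallskip
\emph{Step 3: the limit equation.}
Let $\eta_k$ be the vector field whose components at $(X,Y)$ are those of
$\eta$ at $q_k+\delta(X,Y)$. It converges in $C^1_{\mathrm{loc}}$ to the
constant field $\eta_0$. By (a) and the $C^2$-bound on $P_k$,
\[
 \eta_k(\eta_kL_k)=\frac{\delta^2\,(DP)(q_k+\delta(X,Y))}{B_kW}=O(1/B_k).
\]
Thus $\eta_0(\eta_0A)=0$, that is, $A$ has degree at most one in the direction
$\eta_0$. As $A\ne0$, it cannot be divisible by a product $\ell\ell'$ of
complex affine functions with $\eta_0\ell\ne0$ and $\eta_0\ell'\neq0$. We
reach a contradiction by finding such a product.

\smallskip
\emph{Step 4: the case where all $\ell_j$ $(j\in I)$ are real.}
Each line $\ell_j=0$ meets the interior of $H$. So \eqref{eq:Abound} implies
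that $\prod_{j\in I}\ell_j$ divides $A$, repeated factors included. Since
$\deg A<m$, some index is not in $I$, and hence $d_m/\delta\to\infty$. Now
\[
 d_m\le\delta+|y_1(a_k)-y_m(a_k)|\lesssim\delta+a_k
\]
shows that $\delta/a_k\to0$. As $|y_1(a_k)-y_2(a_k)|\le2\delta$, we get
$s_1=s_2$. So $y=s_1x$ is a multiple tangent, and
$\eta_0\ell_1=\eta_0\ell_2\ne0$ by (a). This contradicts Step 3.

\smallskip
\emph{Step 5: the case where some $\ell_j$ $(j\in I)$ is not real.}
Then $y_j$ is a non-real branch. If $s_j\notin\R$, then $\eta_0\ell_j\neq0$
because $\eta_0$ is real. If $s_j\in\R$, then the branch $\bar y_j$ has the
same slope, so $y=s_jx$ is a multiple tangent and again $\eta_0\ell_j\ne0$.

Fix $X>0$, and put $x_k:=a_k+\delta X$. For every $i$, we have
$|y_i(x_k)-b_k|\lesssim\delta+d_i$, and also $d_j\lesssim\delta$. By
\eqref{eq:rho},
\begin{equation}\label{eq:W}
 x_k^{N_j}\asymp\rho_j(x_k)\lesssim W .
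\end{equation}
Moreover $|q_k|+\delta\lesssim a_k+\delta\lesssim x_k$. Define $T_k$ from $T$
as $L_k$ was defined from $L$. On compact subsets of $\R^2$,
\[
 |L_k-T_k|\lesssim x_k^{N+1}/(B_kW)\longrightarrow0 .
\]
So the polynomials $T_k$, of degree at most $N$, converge to $A$
coefficientwise. By (c) and \eqref{eq:W},
\[
 |T(x_k,y_j(x_k))|\lesssim x_k^{N_j-\beta}\lesssim a_k^{-\beta}W=B_kW/M_k .
\]
Thus the value of $T_k$ at the complex point $(X,(y_j(x_k)-b_k)/\delta)$ tends
to $0$, which gives $A(X,s_jX+c_j)=0$. Since $X>0$ was arbitrary, $\ell_j$
divides $A$. As $A$ is real, $\ell_j\bar\ell_j$ divides $A$. This contradicts
Step 3, and completes the proof.
\end{proof}

\begin{rem}\label{rem:general}
Assumption (a) is essential. For $P=(x^2+y^2)^2$ and $L=x^2+y^2$, conditions
(b) and (c) hold with $\beta=0$, but $L/P$ is unbounded.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
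If $K$ is bounded, then (1) and (2) hold by Lemmas \ref{lem:tangent} and
\ref{lem:punctured}. So it suffices to prove \eqref{eq:C} under (1) and (2).
Let $L$ be as in Proposition~\ref{prop:L}, and put $\beta:=\beta(p)$. By
\eqref{eq:mod},
\[
 1+|K|\asymp1+|L/P|.
\]
The lower bound in \eqref{eq:C} is trivial if $\beta=0$. Otherwise it follows
from Proposition~\ref{prop:key}\,(1), with $|x|=r$ and a branch such that
$N_j-n_j=\beta$.

For the upper bound, we apply Proposition~\ref{prop:key}\,(2) on both sides of
the $y$-axis, with $\varepsilon$ small and $\eta=\partial_v$. Since $\sigma$ is
a smooth multiple of $P$, assumption (a) follows from \eqref{eq:pde} and (1).
Assumption (b) follows from Lemma~\ref{lem:punctured}, and (c) from the
definition of $\beta$. We get
\begin{equation}\label{eq:upper}
 |L|\lesssim|x|^{-\beta}|P|\qquad(x\ne0).
\end{equation}
In particular, $|L|\lesssim|q|^{m-\beta}$ along each line through $0$ other
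than the $y$-axis. So the homogeneous parts of $L$ of degree less than
$m-\beta$ vanish, and $|L|\lesssim|q|^{m-\beta}$ holds uniformly near $0$. On a
thin sector $|x|\le c|y|$ we have $|P|\gtrsim|q|^m$, and so
$|L/P|\lesssim|q|^{-\beta}$ there. Outside this sector $|x|\gtrsim|q|$, and
\eqref{eq:upper} gives the same estimate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Take $y=\varphi$ as a coordinate, so that $P=y^m$. The only branch on either
side is $y=0$, which is real and multiple. So (1) and (3) are equivalent by
Theorem~\ref{thm:C}. If $K$ is bounded, then $\mu$ vanishes to order at least
$m$ along $y=0$, and $\mu/y^m$ is smooth. Thus (1) and (2) are equivalent.
\end{proof}

\begin{exa}\label{ex:lips}
For $k\ge1$ and smooth functions $a,b$, let
\[
 h=\frac{v^4}{12}+\frac{u^{2k}v^2}{2}+a(u)+b(u)v .
\]
Then $h_{vv}=v^2+u^{2k}$, so the origin is the only singular point of $f_h$. It
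has order $2$, and is a cuspidal lips when $k=1$. The branches are
$v=\pm\sqrt{-1}\,u^k$, with $N_j=2k$. Along them,
\[
 h_{uu}=a''\pm\sqrt{-1}\,u^kb''-k(2k-1)u^{4k-2}.
\]
Hence
\[
 \beta=\max\{0,\ 2k-\ord a'',\ k-\ord b''\}.
\]
We obtain three conditions:
\begin{itemize}
\item $\kappa_\nu$ vanishes on the singular set if and only if $\ord a''\ge1$;
\item $K$ is rationally bounded if and only if $\ord a''\ge2$ and
      $\ord b''\ge1$;
\item $K$ is bounded if and only if $\ord a''\ge2k$ and $\ord b''\ge k$.
\end{itemize}
For $k\ge2$, no two of them are equivalent.
\end{exa}

\begin{exa}\label{ex:sharp}
For $h=u^3v^2$, the singular set $u=0$ is mapped to a point, $\kappa_\nu$
vanishes on it, and there is no non-real branch. However,
$|K|\asymp v^2/u^2$ by \eqref{eq:euclid}. So the condition on the null line
cannot be omitted from Theorem~\ref{thm:C}.

Next let $h=v^4/12+e^{-1/u^2}v^2/2+a(u)$, with $a$ flat at $0$. The origin has
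order $2$ and is the only singular point. If $a=0$, then $K$ is bounded. If
$a''=e^{-1/|u|}$, then $K$ diverges along $v=0$. Thus, without analytic type,
boundedness is not determined even by the Taylor series of $f$ at all of its
singular points.
\end{exa}

\section{Hypersurfaces}\label{sec:hyper}

Let $f:\U\to(M^{n+1},g)$ be a front, where $\U\subset\R^n$ and $n\ge3$. The
order of a singular point is that of
$\lambda=\detg(f_{u_1},\dots,f_{u_n},\nu)$. We write $R$ and $\Ric$ for the
curvature tensor and the Ricci tensor of the induced metric on the regular
set, and take their norms in this metric. In view of Lemma~\ref{lem:rat}, we
call these tensors \emph{rationally bounded} at $p$ if their norms are bounded
near $p$ along almost every ray from $p$, in a fixed coordinate system. The
theorem below shows that the choice of coordinates does not matter.

If $\dim\ker df_p=1$, a hypersurface $\Sigma\subset\U$ through $p$ is
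\emph{transversal} if $f|_\Sigma$ is an immersion. The normal bundle of
$f|_\Sigma$ has an orthonormal frame $(\zeta,\nu)$, and we denote the
corresponding second fundamental forms by $\II^\zeta_\Sigma$ and
$\II^\nu_\Sigma$. For non-degenerate singular points, it was shown in
\cite{SUY} that bounded sectional curvature forces the second fundamental form
of $f$ to vanish on the singular set. In any finite order, the following holds.

\begin{thm}\label{thm:hyper}
For a singular point $p$ of finite order $m$, the following are equivalent.
\begin{enumerate}
\item $R$ is rationally bounded at $p$.
\item $\Ric$ is rationally bounded at $p$.
\item $\dim\ker df_p=1$, and for one {\rm(}equivalently, for every{\rm)}
 transversal hypersurface $\Sigma$, the forms $\II^\nu_\Sigma$ and
 $\II^\zeta_\Sigma$ vanish at $p$ to order at least $m$ and $m-1$,
 respectively.
\end{enumerate}
If $\dim\ker df_p\ge2$, then $|\Ric|\to\infty$ at $p$.
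\end{thm}

\begin{proof}
Put $l:=\dim\ker df_p$. Let $\Phi$ and $\Psi$ be the matrices of $df$ and
$-\nabla\nu$ in an orthonormal frame of $\nu^\perp$. Since $\Phi^T\Psi$ is
symmetric and $f$ is a front,
\[
 (\Phi+\sqrt{-1}\,\Psi)^*(\Phi+\sqrt{-1}\,\Psi)=\Phi^T\Phi+\Psi^T\Psi>0 .
\]
So $\Phi(\Phi+\sqrt{-1}\,\Psi)^{-1}$ is continuous. At regular points, it is a
normal matrix with eigenvalues $(1+\sqrt{-1}\,k_i)^{-1}$, where the $k_i$ are
the principal curvatures. At $p$, it is therefore normal, and its kernel has
dimension $l$. Ordering $|k_1|\ge\dots\ge|k_n|$, we conclude that
$|k_1|,\dots,|k_l|\to\infty$ at $p$, while the other $k_i$ stay bounded.

Let $\tau:=\sum_ik_i$. By the Gauss equation,
\[
 1+|R|\asymp1+\max_{i\ne j}|k_ik_j|,\qquad
 1+|\Ric|\asymp1+\max_i|k_i(\tau-k_i)| .
\]
Suppose that $l\ge2$ and that $|\Ric|$ is bounded on a sequence tending to $p$.
Then $\tau-k_i\to0$ for $i\le l$. Summing over these $i$ shows that
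$(l-1)\tau$ is bounded. Hence $k_1$ is bounded, a contradiction. So
$|\Ric|\to\infty$, and (1)--(3) all fail.

Let $l=1$. Then $|\tau-k_i|\asymp|k_1|$ for $i\ge2$, so
$1+|R|\asymp1+|\Ric|$ and (1) is equivalent to (2). Take Fermi coordinates
along $f(\Sigma)$, and repeat the proof of Lemma~\ref{lem:gen} with $x_1$,
$\omega_1$ and $u$ taking values in $\R^{n-1}$, and with a basis of $T_p\Sigma$
in place of $\gamma'(0)$. We obtain \eqref{eq:gen}, where $\Sigma=\{v=0\}$,
$\sigma=h_{vv}$ has order $m$, and $h=O_{m+2}$. As in \eqref{eq:II} and
\eqref{eq:approx},
\[
 L_{ij}:=h_{u_iu_j}+\xi\bigl(\Gamma(f_{u_i},f_{u_j})\bigr)
 =(\II^\nu_\Sigma)_{ij}(u)-v\,(\II^\zeta_\Sigma)_{ij}(u)+O_m .
\]
At regular points, the matrix of $|\xi|\,\II$ in the smooth frame
$f_{u_1},\dots,f_{u_{n-1}},\e$ of $\nu^\perp$ is
\[
 \begin{pmatrix}(L_{ij})&*\\ *&-1/\sigma+*\end{pmatrix},
\]
where $*$ denotes smooth terms. Taking $2\times2$ minors, we get
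$1+|R|\asymp1+\max_{i,j}|L_{ij}/\sigma|$. By the argument of
Lemma~\ref{lem:rat}, (1) holds if and only if all $L_{ij}$ are $O_m$. This is
(3).
\end{proof}

\end{document}
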